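\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\imm}{\mathrm{im}\,}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ah}{{\mathcal A}}
\newcommand{\Fh}{{\mathcal F}}
\newcommand{\Gh}{{\mathcal G}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Lh}{{\mathcal L}}
\newcommand{\oH}{\bar{H}}
\newcommand{\opartial}{\bar{\partial}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{punkt}[theorem]{$\!\!$}
\newenvironment{defn}{\noindent \textbf{Definition}}{}
\newenvironment{proof}{\noindent {\bf Proof}}{\mbox{}\hfill$\Box$\par\medskip}
\begin{document}

\title{Hodge structures of foliations\\ without the heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
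\maketitle

\section*{Introduction}

Let $\Fh$ be a Riemannian foliation of a closed manifold $X$ whose leaves
carry a smoothly varying K\"ahler structure. The main theorem of Deninger and
Singhof \cite{DS} says that the reduced leafwise cohomology of $\Fh$, although
possibly of infinite dimension, behaves like the cohomology of a compact
K\"ahler manifold. It decomposes into $(p,q)$-types, it satisfies the hard
Lefschetz theorem, and its primitive parts are polarized real Hodge structures.
We give a short proof of this theorem from first principles. The precise
statement is theorem \ref{main}.

The difficulty is to represent a reduced class by a leafwise harmonic form
which is smooth on all of $X$. Ellipticity along the leaves gives no control in
the transverse directions. At this point \cite{DS} quotes the Hodge
decomposition of \'Alvarez L\'opez and Kordyukov \cite{AK}, which had been
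conjectured in \cite{AT}. Its proof starts from Chernoff's theorem on essential
self-adjointness and Roe's leafwise functional calculus. Six properties of the
leafwise heat flow and of the operators involved are then proved by a joint
induction over the Sobolev spaces, using commutator identities and Duhamel's
formula. The later treatments known to us, \cite{San} and \cite{AKL}, adapt the
same argument.

We replace all of this by the following observation. A diffeomorphism which
preserves the foliation preserves the $L^2$-closure of the leafwise exact forms.
It changes the scalar product, but the orthogonal projection onto a fixed closed
subspace depends smoothly on the scalar product. Hence the projection of a
smooth form can be differentiated along every flow which preserves the
foliation. On the transverse frame bundle of $\Fh$ there are such flows in all
directions, and so the projection is smooth.

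This is carried out in sections \ref{sec:1} and \ref{sec:2}. Beyond calculus and
elementary Hilbert space theory, the only analytic tools are the Sobolev lemma
and the open mapping theorem. There is no heat or wave equation, no spectral
theorem and no elliptic estimate, not even along the leaves. We do not recover
the convergence of the heat flow proved in \cite{AK}, which is not needed here.
In section \ref{sec:3} the Hodge structures are obtained from the local K\"ahler
identities by the classical argument, as they are in \cite{DS}. Section
\ref{sec:4} identifies their components with reduced Dolbeault groups, and
section \ref{sec:5} comments on coefficients. No result of \cite{DS} or
\cite{AK} is used in the proofs.

Several of the ingredients are old. The smoothing operator in lemma
\ref{closure} is Sarkaria's version \cite{Sar} of de Rham's regularization, and
the frame bundle construction is due to Molino \cite{M}. The two were combined
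in \cite{A} to study the spectral sequence of a Riemannian foliation. To prove
regularity by moving an equation with a family of diffeomorphisms is known as
Angenent's parameter trick \cite{An}, and transverse symmetries were used by
Barrett \cite{B} to prove regularity of the Bergman projection. What we have not
found in the literature is the application of this idea to leafwise exact forms
in lemma \ref{smooth}, and the resulting proof of the Hodge decomposition.

\section{Transitive foliations}
\label{sec:1}

\begin{punkt} \label{setup} \rm
Let $\Gh$ be a smooth foliation of a closed manifold $Y$, which need not be
connected or orientable. We write
\[
\Ah = \Ah_{\Gh} (Y) = \Gamma (Y , \Lambda^{\bullet} T^* \Gh \otimes \C)
\]
for the Fr\'echet space of smooth forms along the leaves and $d$ for the
leafwise exterior derivative. A bar over a subspace of $\Ah$ always denotes its
closure in the $C^{\infty}$-topology. The reduced leafwise cohomology is
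\[
\oH^{\bullet}_{\Gh} (Y , \C) = \ker d \, / \, \overline{\imm d} \; .
\]
Choose any Riemannian metric on $T\Gh$ and any smooth positive density $\mu$ on
$Y$. Let $L^2$ be the completion of $\Ah$ for the scalar product
$(\xi , \eta) = \int_Y \langle \xi , \eta \rangle \, \mu$, and let
$d^* : \Ah \to \Ah$ be the formal adjoint of $d$. Thus $\ker d^*$ consists of
the smooth forms orthogonal to $\imm d$. We are interested in the equation
\begin{equation} \label{dec}
\Ah = \overline{\imm d} \oplus \ker d^* \; .
\end{equation}
The two summands are closed, graded and orthogonal, so the only question is
whether they span $\Ah$. If they do, both projections are continuous by the open
mapping theorem.

Let $B$ be the closure of $\imm d$ in $L^2$ and $E : L^2 \to B$ the orthogonal
projection.
\end{punkt}

\begin{defn}
A vector field on $Y$ is \textit{foliate} if its flow maps leaves to leaves. The
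foliation is \textit{transitive} if the values of the foliate vector fields span
$T_y Y$ for every $y$.
\end{defn}

\begin{punkt} \label{flows} \rm
Let $Z_1 , \ldots , Z_k$ be foliate vector fields, repetitions being allowed,
with flows $\phi^1 , \ldots , \phi^k$. For $t \in \R^k$ put
\[
\phi_t = \phi^k_{t_k} \circ \cdots \circ \phi^1_{t_1} \quad \mbox{and} \quad
U_t \xi = \phi^*_t \xi \; .
\]
The automorphism $U_t$ of $\Ah$ commutes with $d$ and extends to a bounded
invertible operator on $L^2$. Hence $U_t B = B$. On smooth forms we have
\begin{equation} \label{lie}
\partial_{t_1} \cdots \partial_{t_k} U_t \, \big|_{t=0} =
\Lh_{Z_1} \cdots \Lh_{Z_k} \; ,
\end{equation}
where $\Lh_Z$ is the Lie derivative of leafwise forms along $Z$.

Let $\langle \, , \, \rangle_t$ and $\mu_t$ be the metric and the density pulled
back by $\phi_t$. Define a bundle automorphism $M_t$ of
$\Lambda^{\bullet} T^* \Gh \otimes \C$ by
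$\langle M_t \xi , \eta \rangle \, \mu = \langle \xi , \eta \rangle_t \, \mu_t$.
Then $M_0 = \id$, and a change of variables gives
\begin{equation} \label{change}
(M_t U_t \xi , U_t \eta) = (\xi , \eta) \quad \mbox{for} \; \xi , \eta \in L^2 \; .
\end{equation}
Since $M_t (y)$ is smooth in $(t,y)$ and $Y$ is compact, $t \mapsto M_t$ is
smooth for the operator norm on $L^2$.
\end{punkt}

\begin{lemma} \label{smooth}
If $\Gh$ is transitive, then $E \Ah \subset \Ah$.
\end{lemma}

\begin{proof}
Let $\alpha \in \Ah$ and $\beta = E \alpha$, and take any $Z_1 , \ldots , Z_k$
as in \ref{flows}. The form $\alpha - \beta$ is orthogonal to $B$. By
(\ref{change}), $M_t U_t (\alpha - \beta)$ is therefore orthogonal to
$U_t B = B$, that is,
\[
E M_t U_t \beta = E M_t U_t \alpha \; .
\]
The operator $A_t = E M_t |_B : B \to B$ is smooth in $t$ and $A_0 = \id$. For
small $t$ it has an inverse, which is again smooth in $t$. As $U_t \beta$ lies
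in $B$, we get
\begin{equation} \label{key}
U_t \beta = A^{-1}_t E M_t U_t \alpha \; .
\end{equation}
Because $\alpha$ is smooth, the right hand side is a smooth $L^2$-valued
function of $t$ near $0$. Hence so is $U_t \beta$.

For a test form $\eta \in \Ah$ we have
$(U_t \beta , \eta) = (\beta , U^*_t \eta)$, where
$U^*_t \eta = U^{-1}_t M^{-1}_t \eta$ is smooth in $(t,y)$. Differentiating this
equation and using the adjoint of (\ref{lie}), we find that in the sense of
distributions
\[
\Lh_{Z_1} \cdots \Lh_{Z_k} \beta =
\partial_{t_1} \cdots \partial_{t_k} U_t \beta \, \big|_{t=0} \; \in L^2 \; .
\]
In a local frame $\Lh_Z$ is the derivative along $Z$ plus a smooth matrix. By
transitivity and the Leibniz rule, every differential operator is thus locally a
finite sum of products $\Lh_{Z_1} \cdots \Lh_{Z_k}$, $k \ge 0$, with smooth
matrix coefficients on the left. So all derivatives of $\beta$ are locally
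square integrable, and $\beta$ is smooth by the Sobolev lemma.
\end{proof}

\begin{lemma} \label{closure}
If $\Gh$ is transitive, then $B \cap \Ah = \overline{\imm d}$.
\end{lemma}

\begin{proof}
The inclusion $\supset$ is clear. By compactness we can choose
$Z_1 , \ldots , Z_k$ in \ref{flows} so that they span every tangent space. Then
there is a neighbourhood $W$ of $0$ in $\R^k$ such that
\[
W \times Y \longrightarrow Y \times Y \; , \quad (t,y) \longmapsto (y , \phi_t (y))
\]
is a submersion. For $\rho \in C^{\infty}_c (W)$ consider the operator
$R = \int \rho (t) U_t \, dt$. It has the form
\[
(R \xi) (y) = \int_W \rho (t) \, a (t,y) \, \xi (\phi_t (y)) \, dt
\]
with linear maps $a (t,y)$ depending smoothly on $(t,y)$. Integrating first
along the fibres of the submersion, we rewrite this as
$\int_Y K (y,z) \xi (z) \, \mu (z)$ with a smooth kernel $K$. Hence $R$ is
continuous from $L^2$ to $\Ah$. Since $Rd = dR$ on $\Ah$, it follows that
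$RB \subset \overline{\imm d}$.

Now let $\beta \in B \cap \Ah$. Take $\rho \ge 0$ of integral one and let its
support shrink to $0$. The map $t \mapsto U_t \beta$ is continuous with values
in $\Ah$, so $R \beta \to \beta$ in $\Ah$. Thus $\beta \in \overline{\imm d}$.
\end{proof}

Writing $\alpha = E \alpha + (\alpha - E \alpha)$, we conclude from the two
lemmas:

\begin{prop} \label{transitive}
The decomposition {\rm (\ref{dec})} holds for every transitive foliation of a
closed manifold.
\end{prop}

\section{Riemannian foliations}
\label{sec:2}

Let $\Fh$ be a Riemannian foliation of codimension $c$ on the closed manifold
$X$. This means that $N = TX / T\Fh$ carries a metric with the following
property: $X$ is covered by open sets $X_i$ on which $\Fh$ is given by
submersions $f_i : X_i \to T_i$ to Riemannian manifolds, and the induced maps
$N_x \to T_{f_i (x)} T_i$ are isometries. Every bundle-like metric on $X$
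induces such a metric on $N$. Near each point of $X_i \cap X_j$, the maps $f_i$
and $f_j$ differ by a local isometry from $T_i$ to $T_j$.

\begin{punkt} \label{frames} \rm
We recall Molino's construction together with its proof. Let $\pi : Y \to X$ be
the principal $O(c)$-bundle of orthonormal frames of $N$; it is a closed
manifold. Over $X_i$ it is the pullback of the orthonormal frame bundle $O(T_i)$
of $T_i$, so there are equivariant submersions
\[
F_i : \pi^{-1} (X_i) = X_i \times_{T_i} O (T_i) \longrightarrow O (T_i) \; .
\]
On overlaps they differ by the differentials of local isometries. Their fibres
therefore define an $O(c)$-invariant foliation $\Gh$ of $Y$. The map $\pi$ takes
each fibre of $F_i$ diffeomorphically onto a fibre of $f_i$. Hence
$T\Gh = \pi^* T\Fh$, and $\pi^*$ identifies $\Ah_{\Fh} (X)$ with the subcomplex
of $O(c)$-invariant forms in $\Ah_{\Gh} (Y)$.

The foliation $\Gh$ is transitive. Indeed, the canonical form and the
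Levi-Civita connection form make up a $1$-form $\theta_i$ on $O (T_i)$ which
maps every tangent space isomorphically onto $\R^c \oplus \mathfrak{o} (c)$.
Local isometries respect these forms, so the $F^*_i \theta_i$ glue to a $1$-form
$\theta$ on $Y$. It is surjective at each point and has kernel $T\Gh$. Choosing
a complement to $T\Gh$, we see that every tangent vector of $Y$ extends to a
vector field $Z$ for which $\theta (Z)$ is a constant $e$. Such a field is
$F_i$-related to the field $\theta^{-1}_i (e)$ on $O (T_i)$ for each $i$, and
hence is foliate.
\end{punkt}

\begin{theorem} \label{riemannian}
The decomposition {\rm (\ref{dec})} holds for every Riemannian foliation $\Fh$
of a closed manifold $X$, with any metric on $T\Fh$ and any smooth positive
density $\mu$.
\end{theorem}

\begin{proof}
Give $T\Gh$ the pulled back metric, and give $Y$ the density which is locally
the product of $\mu$ with the Haar measure of mass one on $O(c)$. Averaging over
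$O(c)$ defines a continuous map of complexes
$\pi_* : \Ah_{\Gh} (Y) \to \Ah_{\Fh} (X)$ with
\[
\pi_* \pi^* = \id \quad \mbox{and} \quad
(\pi_* \gamma , \eta) = (\gamma , \pi^* \eta) \; .
\]
Given $\alpha \in \Ah_{\Fh} (X)$, use \ref{transitive} to write
$\pi^* \alpha = \beta + \gamma$ with $\beta \in \overline{\imm d}$ and
$\gamma \perp \imm d$. Then $\alpha = \pi_* \beta + \pi_* \gamma$. Here
$\pi_* \beta \in \overline{\imm d}$, and
$(\pi_* \gamma , d \eta) = (\gamma , d \pi^* \eta) = 0$ for all $\eta$.
\end{proof}

\begin{punkt} \label{harmonic} \rm
In the rest of the paper $\Ah = \Ah_{\Fh} (X)$ and
$\oH^r = \oH^r_{\Fh} (X , \C)$. Put $\Delta = d d^* + d^* d$ and let
$\Hh \subset \Ah$ be its kernel, the space of \textit{harmonic} forms. Since
$(\Delta \alpha , \alpha) = \| d \alpha \|^2 + \| d^* \alpha \|^2$, we have
$\Hh = \ker d \cap \ker d^*$. Intersecting (\ref{dec}) with $\ker d$ gives the
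orthogonal decomposition $\ker d = \overline{\imm d} \oplus \Hh$, and hence a
topological isomorphism
\begin{equation} \label{hodge}
\Hh^r \stackrel{\sim}{\longrightarrow} \oH^r \; .
\end{equation}
\end{punkt}

\begin{punkt} \label{trace} \rm
Suppose that $T\Fh$ is oriented and of rank $m$, with volume form $\vol_{\Fh}$
and complex linear star operator $*$. From now on $\mu$ is the product of
$|\vol_{\Fh}|$ with the Riemannian density of $N$. This is the density of any
bundle-like metric inducing the given metrics on $T\Fh$ and $N$. Define a
continuous functional on $\Ah^m$ by $\nu (f \, \vol_{\Fh}) = \int_X f \mu$. For
$\alpha$ with support in $X_i$ we have
\[
\nu (\alpha) = \int_{T_i} \Big( \int_{f^{-1}_i (w)} \alpha \Big) \, dw \; ,
\]
where $dw$ is the Riemannian density of $T_i$. A partition of unity and Stokes'
theorem show that $\nu \circ d = 0$. Thus $\nu$ is defined on $\oH^m$. Moreover
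$(\alpha , \beta) = \nu (\alpha \wedge * \bar{\beta})$, so the usual integration
by parts gives the usual formula $d^* = \pm * d \, *$. In other words, $d^*$ and
$\Delta$ restrict on each leaf to the codifferential and the Laplacian of that
leaf.
\end{punkt}

\section{K\"ahler--Riemann foliations}
\label{sec:3}

\begin{defn}
A \textit{K\"ahler--Riemann foliation} of complex dimension $g$ is a Riemannian
foliation $\Fh$ of dimension $2g$, together with a smooth complex structure and
a smooth Hermitian metric on the bundle $T\Fh$ which make every leaf a K\"ahler
manifold.
\end{defn}
\medskip

For such a foliation we have the orthogonal bigrading
$\Ah = \bigoplus \Ah^{p,q}$ and the components $d = \partial + \opartial$ and
$d^* = \partial^* + \opartial^*$. Let $J$ be multiplication by $i^{p-q}$ in type
$(p,q)$. Let $\omega \in \Ah^{1,1}$ be the K\"ahler form, normalized by
$\omega^g = g! \, \vol_{\Fh}$, and put $L \alpha = \omega \wedge \alpha$. The
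wedge product is continuous, so it induces a product $\cup$ on $\oH^{\bullet}$.
As $\omega$ is closed, $L$ acts on $\oH^{\bullet}$.

\begin{punkt} \label{local} \rm
We need three standard facts about forms on an arbitrary K\"ahler manifold of
dimension $g$, compact or not; see \cite{H}, Propositions 1.2.30, 1.2.31 and
3.1.12 with its proof. The first is a local computation and the other two are
linear algebra. By \ref{trace} they apply to $\Ah$, leaf by leaf.
\begin{itemize}
\item[(i)] Each of $\partial , \partial^*$ anticommutes with each of
$\opartial , \opartial^*$, and
\[
\Delta = 2 (\partial \partial^* + \partial^* \partial)
= 2 (\opartial \opartial^* + \opartial^* \opartial) \; .
\]
The real operator $\Delta$ preserves types and commutes with $L$.
\item[(ii)] For $r \le g$, the map $L^{g-r}$ is a bundle isomorphism from
$r$-forms to $(2g-r)$-forms.
\item[(iii)] If $\alpha$ has degree $r \le g$ and $L^{g-r+1} \alpha = 0$, then
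\[
(g-r)! \, * \alpha = (-1)^{r (r+1) / 2} L^{g-r} J \alpha \; .
\]
\end{itemize}
\end{punkt}

Let $H^{p,q} \subset \oH^{p+q}$ be the space of classes of closed forms of type
$(p,q)$. Its definition does not involve any metric. For $r \le g$, define the
space of \textit{primitive} classes and a bilinear form on it by
\begin{eqnarray*}
P^r & = & \ker (L^{g-r+1} : \oH^r \longrightarrow \oH^{2g-r+2}) \; , \\
Q (a,b) & = & (-1)^{r (r+1) / 2} \, \nu (L^{g-r} a \cup b) \; .
\end{eqnarray*}

\begin{theorem} \label{main}
Let $\Fh$ be a K\"ahler--Riemann foliation of complex dimension $g$ on a closed
manifold.
\begin{itemize}
\item[\rm (a)] The spaces $H^{p,q}$ are closed, complex conjugation interchanges
$H^{p,q}$ and $H^{q,p}$, and
\[
\oH^r = \bigoplus_{p+q=r} H^{p,q} \; .
\]
The Hodge filtration $F^j \oH^r$, formed by the classes of closed forms in
$\bigoplus_{p \ge j} \Ah^{p,r-p}$, is the closed subspace
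$\bigoplus_{p \ge j} H^{p,r-p}$.
\item[\rm (b)] For $r \le g$, the map $L^{g-r} : \oH^r \to \oH^{2g-r}$ is a
topological isomorphism. For every $r$, each $a \in \oH^r$ can be written
uniquely as
\[
a = \sum_{s \ge \max (0 , r-g)} L^s a_s \quad \mbox{with} \; a_s \in P^{r-2s} \; .
\]
\item[\rm (c)] For $r \le g$, the space $P^r$ is a real Hodge substructure of
$\oH^r$, and $Q$ is a polarization of weight $r$. That is, $Q$ is real and
$(-1)^r$-symmetric, it pairs type $(p,q)$ only with type $(q,p)$, and
\[
Q (a , J \bar{a}) > 0 \quad \mbox{for} \; a \neq 0 \; .
\]
For every $r$, the form $\sum_s Q (a_s , b_s)$ is a polarization of $\oH^r$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) By (i), $\Hh^r$ is the direct sum of the closed subspaces
$\Hh^{p,q} = \Hh \cap \Ah^{p,q}$, and conjugation interchanges $\Hh^{p,q}$ and
$\Hh^{q,p}$. Let $\alpha = \sum \alpha_{p,q}$ be a closed form and
$h = \sum h_{p,q}$ the harmonic form in its class. Since $\alpha - h \perp \Hh$,
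we have
\[
\| h_{p,q} \|^2 = (h , h_{p,q}) = (\alpha_{p,q} , h_{p,q}) \; .
\]
So $h$ contains only types which occur in $\alpha$. Hence (\ref{hodge}) maps
$\Hh^{p,q}$ onto $H^{p,q}$ and $\bigoplus_{p \ge j} \Hh^{p,r-p}$ onto
$F^j \oH^r$.

(b) By (ii), $L^{g-r} : \Ah^r \to \Ah^{2g-r}$ is a topological isomorphism. It
commutes with $\Delta$, so it maps $\Hh^r$ onto $\Hh^{2g-r}$, and (\ref{hodge})
gives the first assertion. For $a \in \oH^r$ with $r \le g$ there is
consequently a unique $b \in \oH^{r-2}$ with $L^{g-r+2} b = L^{g-r+1} a$, that
is, with $a - Lb \in P^r$. The second assertion follows by induction for
$r \le g$, and then for $r > g$ from the isomorphism
$L^{r-g} : \oH^{2g-r} \to \oH^r$.

(c) The operator $L$ is real and of type $(1,1)$, so $P^r$ is a Hodge
substructure. The form $Q$ is clearly real and $(-1)^r$-symmetric. The assertion
about types holds because all forms of degree $2g$ have type $(g,g)$. Let
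$\alpha$ be the harmonic representative of $a \in P^r$. Then $L^{g-r+1} \alpha$
is harmonic and has class zero, so it vanishes. Applying (iii) to $\bar{\alpha}$
we obtain
\[
Q (a , J \bar{a}) = (g-r)! \; \nu (\alpha \wedge * \bar{\alpha})
= (g-r)! \; \| \alpha \|^2 \; .
\]
The last assertion now follows from (b), since $L$ commutes with $J$ and with
conjugation.
\end{proof}

The K\"ahler form of \cite{DS} is $\omega / 2$, which only changes the terms
$Q (a_s , b_s)$ by positive factors. The orientability of $X$ assumed there has
not been needed.

\section{Dolbeault cohomology}
\label{sec:4}

We keep the assumptions of theorem \ref{main}. The reduced leafwise Dolbeault
group $\oH^q (X , \Omega^p_{\Fh})$ is by definition the part of type $(p,q)$ of
$\ker \opartial \, / \, \overline{\imm \opartial}$. Its identification with
$H^{p,q}$ in \cite{DS}, 4.7 is also a formal consequence of (\ref{dec}). Let
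$E : \Ah \to \overline{\imm d}$ be the continuous projection given by
\ref{riemannian}. The point is to express the corresponding projection for
$\opartial$ through $E$, so that it is continuous as well.

\begin{prop} \label{dolbeault}
There are orthogonal decompositions
\[
\Ah = \Hh \oplus \overline{\imm d} \oplus \overline{\imm d^*}
= \Hh \oplus \overline{\imm \Delta}
= \Hh \oplus \overline{\imm \opartial} \oplus \overline{\imm \opartial^*} \; .
\]
In particular, $\oH^q (X , \Omega^p_{\Fh}) \cong \Hh^{p,q} \cong H^{p,q}$ as
topological vector spaces.
\end{prop}

\begin{proof}
By (i) we have $\Hh = \ker \opartial \cap \ker \opartial^*$, and orthogonality
is clear in all three cases. Applying $*$ to (\ref{dec}) gives
$\Ah = \overline{\imm d^*} \oplus \ker d$. With \ref{harmonic} this is the first
decomposition. It implies $\imm d \subset \overline{\imm d d^*}$ and
$\imm d^* \subset \overline{\imm d^* d}$. Hence
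\[
\imm d \subset \overline{\imm d d^* d} = \overline{\imm \Delta d}
\subset \overline{\imm \Delta} \; ,
\]
and likewise for $d^*$. This proves the second decomposition.

From $dE = 0$ and $d^* E = d^*$ we get $\Delta E = d d^*$, and
$E \Delta = d d^*$ holds by (\ref{dec}). Let $E_k$ be the component of $E$ of
bidegree $(k,-k)$, and put $u = \opartial \opartial^*$ and
$v = \partial \partial^*$. The $E_k$ are continuous and commute with $\Delta$,
and
\[
E_0 \Delta = u + v \; , \quad E_{-1} \Delta = \opartial \partial^* \; , \quad
E_1 \Delta = \partial \opartial^* \; .
\]
By (i), $u$ and $v$ commute and
\[
[\opartial \partial^* , \partial \opartial^*]
= u \, \partial^* \partial - v \, \opartial^* \opartial
= u (\tfrac{1}{2} \Delta - v) - v (\tfrac{1}{2} \Delta - u)
= \tfrac{1}{2} (u - v) \Delta \; .
\]
Thus the continuous operator $S = E_0 + 2 [E_{-1} , E_1]$ satisfies
$S \Delta^2 = 2 u \Delta$. So $S \Delta - 2u$ vanishes on
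$\overline{\imm \Delta}$. It also vanishes on $\Hh$, and therefore
\[
S \Delta = 2 \opartial \opartial^* \quad \mbox{and} \quad
(\id - S) \Delta = 2 \opartial^* \opartial \; .
\]
Hence $S$ maps $\overline{\imm \Delta}$ into $\overline{\imm \opartial}$, and
$\id - S$ maps it into $\overline{\imm \opartial^*}$. This gives the third
decomposition. Finally, $\ker \opartial$ contains its first two summands and is
orthogonal to the third, so
$\ker \opartial = \Hh \oplus \overline{\imm \opartial}$.
\end{proof}

\section{An example with coefficients}
\label{sec:5}

Like the results proved in \cite{DS}, theorem \ref{main} concerns trivial
coefficients. The introduction of \cite{DS} mentions an extension to Riemannian
vector bundles $V$ with a flat metric connection along the leaves. Such an
extension requires a further hypothesis on $V$.

Let $X = (\R / 2 \pi \Z)^3$, with coordinates $(x_1 , x_2 , y)$, be foliated by
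the flat tori on which $y$ is constant. Take $V = X \times \C$ with the
connection $d + \frac{i}{2} \sin y \, dx_1$ along the leaves, which is flat and
metric. Its holonomy is non-trivial on every leaf with $\sin y \neq 0$. A smooth
parallel section vanishes on these leaves and hence everywhere, so
$\oH^0_{\Fh} (X , V) = 0$. On the other hand, integration over the leaf $y = 0$
is a non-zero continuous functional on $V$-valued $2$-forms which annihilates
the exact ones. Thus $\oH^2_{\Fh} (X , V) \neq 0$, and the hard Lefschetz
theorem fails. So does the analogue of (\ref{hodge}), because $*$ takes harmonic
$2$-forms to parallel sections. The same caveat therefore applies to Corollary
1.3 in the arXiv version of \cite{AK}.

\end{document}
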